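\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}
\newcommand{\win}{w_{\rm in}}
\newcommand{\wout}{w_{\rm out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Mechanical derivation of the temperature-gap force\\ for a solid of arbitrary size and structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a solid whose surface atoms collide elastically with two ideal gases of equal pressure and unequal temperatures.
The whole system obeys Newton's equations, and a gas particle may hit the solid any number of times.
For light gas particles and a small temperature difference, we derive the temperature-gap force and the relation between drift and heat flux that Itami and Sasa predicted from a stochastic model.
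The result holds in the limit of infinite time and assumes neither a steady state nor local equilibrium.
Its error is controlled by the entropy production, with constants that do not depend on the number of atoms or on their interactions.
\end{abstract}

\maketitle

\section{Introduction}

A continuum description of a solid in a gas needs boundary conditions for the transfer of momentum and energy.
They are usually obtained by treating the impacts of gas particles as independent random events.
In a mechanical system this independence fails.
A vibrating surface can overtake a particle that it has just reflected, and it can retreat into a region that it has emptied.
Out of equilibrium, it is hard to bound these effects over long times.

A clear test case is a solid between two dilute gases with a common pressure $p$ and temperatures $T_\rL$ and $T_\rR$.
Fruleux, Kawai, and Sekimoto argued that a wall which absorbs heat receives less momentum than the pressure would supply \cite{Fruleux}.
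Itami and Sasa \cite{IS} made this quantitative for a solid of many atoms.
Let $S$ be its cross section, $T_\rL'$ and $T_\rR'$ the kinetic temperatures of its faces, and $\epsilon^2=m_{\rm G}/m$ the ratio of the mass of a gas particle to that of one atom.
They obtained the force
\begin{equation}
F_{\rm gap}=\epsilon^2pS\left(\frac{T_\rL'-T_\rL}{T_\rL}+\frac{T_\rR-T_\rR'}{T_\rR}\right)
\label{eq:gap}
\end{equation}
and the relation $V=-\pi J/(8p)+O(\epsilon^2)$ between the drift velocity and the heat flux.
Their derivation assumes that each particle collides once, at a Poisson rate, that a steady state exists, and that remainders keep their order in $\epsilon$ when averaged in that state.
It gives no control of the remainder as the solid becomes macroscopic.
They left a derivation from mechanics as an open problem.

In this paper we give such a derivation for collisionless gases.
Put $T=(T_\rL+T_\rR)/2$, $\Delta=|T_\rL-T_\rR|/T$, and $v_T=\sqrt{T/m}$, and define a dimensionless conductance $g$ by $|J|=g\,\epsilon pv_T\Delta$.
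It is of order one unless the interior of the solid resists heat much more than its surfaces do.
For small $\epsilon$ and $\Delta$ we prove that the driving force is (\ref{eq:gap}), and that
\begin{equation}
V=-\frac{\pi J}{8p}\left[1+O\!\left(\frac{\epsilon}{\sqrt g}\log\frac{1}{g\Delta^2}+\Delta\right)\right]
\label{eq:main}
\end{equation}
whenever $g\Delta^2\ge e^{-1/\sqrt\epsilon}$.
All recollisions are included, and the limit $t\to\infty$ is taken at fixed $\epsilon$.
The implied constant is absolute, so the same bound applies to a few atoms and to a macroscopic anharmonic or disordered body.
The proof never analyzes the motion inside the solid.
It compares the first and the last collision of each gas particle by time reversal.

We first specify the model, then state and derive the result, and finally describe its consequences for measurements.
The longer estimates are in the appendices.
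We set $k_{\rm B}=1$ and $\beta_a=1/T_a$ for $a=\rL,\rR$.
Unless stated otherwise, the constants in $O(\cdot)$ and $\lesssim$ are absolute, and $\epsilon$ is smaller than an absolute constant.

\section{Model}

The solid consists of finitely many atoms, with phase point $\Gamma$, Hamiltonian $H=\sum_i|\mathbf p_i|^2/2m_i+U$, and center of mass $X$ along the axis $x$ of the tube.
Each face consists of $M$ atoms of mass $m$, with axial coordinates $x_{\rL,j}$ and $x_{\rR,j}$, $1\le j\le M$.
The other masses are arbitrary.
In a monolayer the two faces consist of the same atoms.
The potential $U$ is smooth on the open set where it is finite, and it diverges at the boundary of that set.
We require only that it hold the solid together:
\begin{equation}
U\ge a_0|q|^2-a_1\qquad\text{for some }a_0,a_1>0.
\label{eq:U}
\end{equation}
For a \emph{tethered} solid, $q$ is the list of atomic positions.
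For a \emph{free} solid, $U$ is invariant under translations along the tube, and the axial coordinates in $q$ are measured from $X$.
The values of $a_0$ and $a_1$ do not enter our error bounds.

As in Ref.~\cite{IS}, collisions involve only axial velocities.
We realize this mechanically by giving each surface atom a flat front, as in the hard-cube model \cite{Logan}, which closes a smooth semi-infinite channel of cross section $S/M$.
Gas particles move freely in their channel.
If a particle of velocity $w$ meets an atom of velocity $v$, the outgoing velocities are
\begin{equation}
w'=2c-w,\qquad v'=2c-v,\qquad c=c(v,w)=v+\eta(w-v),\qquad \eta=\frac{\epsilon^2}{1+\epsilon^2}.
\label{eq:collision}
\end{equation}

Only the initial condition is random.
The solid starts from any bounded density $\rho_0$ for which $H$ and $X$ have finite moments of all orders.
Given $\Gamma_0$, the channels on side $a$ contain independent Poisson gases of intensity $(n_aS/M)f_a(w)\,dx\,dw$.
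Here $n_a=p\beta_a$, and $f_a$ is the Maxwell distribution at $T_a$, without a velocity cutoff.
The motion exists almost surely for all times (Appendix~\ref{app:existence}).
We write $\E$ for the expectation over initial conditions.

Fix a time interval $[0,t]$.
Following Ref.~\cite{IS}, the heat $Q_a$ is the energy delivered by gas $a$ minus the work of the pressure $p$ on face $a$.
Thus $Q_\rL+Q_\rR$ is the change of the enthalpy
\begin{equation}
\mathcal H=H+\frac{pS}{M}\sum_j(x_{\rR,j}-x_{\rL,j}).
\end{equation}
By (\ref{eq:U}), $\mathcal H-H/2$ is bounded below.
We define $J_a=\E Q_a/(St)$, $J=(J_\rL-J_\rR)/2$, and $V=\E[X(t)-X(0)]/t$.
The force $F$ is the mean momentum received from both gases per unit time.
Let $\ave{\cdot}_a$ denote the average over initial conditions, over $[0,t]$, and over the atoms of face $a$.
The surface temperatures and friction coefficients are
\begin{equation}
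T_a'=\ave{\min(mv^2,T/\epsilon^2)}_a,\qquad \gamma_a=\epsilon p\sqrt{\frac{8m}{\pi T_a}}.
\end{equation}
The truncation in $T_a'$ acts only when a heavy atom moves faster than a typical light particle.

\section{Analysis}

\subsection{Results}

We measure the distance from equilibrium and the error by
\begin{equation}
s=\max\left\{\frac{\Delta|J|}{\epsilon pv_T},\;e^{-1/\sqrt\epsilon}\right\},\qquad
\Err=\Err(s)=\epsilon\sqrt s\,\log(e+1/s)+s .
\label{eq:s}
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon_0,\Delta_0>0$ such that the following holds for $\epsilon\le\epsilon_0$, $\Delta\le\Delta_0$, every solid described above, and all $p$, $S$, and $M$.
The averages $F,V,J,T_\rL',T_\rR'$ stay bounded as $t\to\infty$, and each of their joint limit points satisfies
\begin{align}
F&=-(\gamma_\rL+\gamma_\rR)SV+F_{\rm gap}+O(\epsilon^2pS\,\Err),\label{eq:F}\\
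J&=\frac{\gamma_\rL}{m}(T_\rL-T_\rL')+O(\epsilon pv_T\Err)=\frac{\gamma_\rR}{m}(T_\rR'-T_\rR)+O(\epsilon pv_T\Err),\label{eq:J}\\
V+\frac{F}{(\gamma_\rL+\gamma_\rR)S}&=-\frac{\pi J}{8p}+O(\epsilon v_T\Err).\label{eq:VJ}
\end{align}
Here $F=0$ for a free solid and $V=0$ for a tethered one.
Moreover, $(T_\rL-T_\rR)J\ge0$ and $s\lesssim\Delta^2+e^{-1/\sqrt\epsilon}$.
\end{theorem}

Equation (\ref{eq:main}) is (\ref{eq:VJ}) with $F=0$ and $s=g\Delta^2$.
For large temperature differences we have a conditional result, whose remainders are those stated in Ref.~\cite{IS}.

\begin{theorem}\label{thm:far}
Let $T_\rL/T_\rR$ be arbitrary.
Suppose that $\E H(t)=o(t)$ and that, for some $\vartheta>0$, $\ave{\exp(\vartheta mv^2/T_a)}_a\le2$ on both faces for all large $t$.
Then (\ref{eq:F})--(\ref{eq:VJ}) hold at every limit point with $\Err$ replaced by $\epsilon$.
The constants and the admissible range of $\epsilon$ depend only on $\vartheta$ and $T_\rL/T_\rR$.
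\end{theorem}

\subsection{Entropy production}

Consider a left channel; the right ones are mirror images.
Let $x(\tau)$ and $v(\tau)$ be the position and velocity of its surface atom.
For real $w$, define the subsets of $[0,t]$
\begin{align}
A_w&=\{\tau:\ w\tau-x(\tau)>w\tau'-x(\tau')\ \text{for all }\tau'\in[0,\tau)\},\notag\\
B_w&=\{\tau:\ w\tau+x(\tau)<w\tau'+x(\tau')\ \text{for all }\tau'\in(\tau,t]\}.
\end{align}
A particle that arrives with velocity $w$ has its first collision at a time in $A_w$.
A particle that leaves with velocity $-w$ has its last collision in $[0,t]$ at a time in $B_w$.
Both sets grow with $w$, and time reversal interchanges them.
Almost everywhere, $v\le w$ on $A_w$ and $v\ge-w$ on $B_w$.
Integrating the derivative of a running maximum gives
\begin{align}
\Phi(w)&\equiv\int_{A_w}(w-v)\,d\tau=\max_\tau\,[w\tau-x(\tau)+x(0)],\notag\\
\tilde\Phi(w)&\equiv\int_{B_w}(w+v)\,d\tau=\max_\tau\,[w(t-\tau)-x(\tau)+x(t)].
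\label{eq:Phi}
\end{align}
In particular,
\begin{equation}
\Phi(w)-\tilde\Phi(-w)=wt-[x(t)-x(0)].
\label{eq:flux}
\end{equation}

A \emph{history} consists of $\Gamma_0$ and the initial data of the particles that collide during $[0,t]$.
A given history occurs exactly when no further particle starts in a region $x(0)-\Phi(w)<x<x(0)$.
By the Mecke formula for Poisson processes \cite{Last}, its density with respect to Liouville measure is
\begin{equation}
\rho_0(\Gamma_0)\prod_{\rm particles}\frac{n_aS}{M}f_a(\win)\prod_{\rm channels}\exp\left[-\frac{n_aS}{M}\int f_a(w)\Phi(w)\,dw\right].
\label{eq:density}
\end{equation}
Here and below, $\win$ and $\wout$ are the velocities of a particle at times $0$ and $t$.
Call this law $P$.

Next, start the same system from the density $\hat\rho\propto e^{-\bar\beta\mathcal H/2}/(1+X^2)$, where $\bar\beta=(\beta_\rL+\beta_\rR)/2$.
It is normalizable by (\ref{eq:U}).
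Let $\tilde P$ be the law of the time reversal of the resulting history.
Reversal preserves Liouville measure, so the density of $\tilde P$ is (\ref{eq:density}) with $\hat\rho(\Gamma_t),\wout,\tilde\Phi$ in place of $\rho_0(\Gamma_0),\win,\Phi$.
Since $f_a$ is even, (\ref{eq:flux}) gives $\int f_\rL(\tilde\Phi-\Phi)\,dw=x(t)-x(0)$, which supplies the work of the pressure.
Therefore
\begin{equation}
\Sigma\equiv\log\frac{dP}{d\tilde P}=\log\frac{\rho_0(\Gamma_0)}{\hat\rho(\Gamma_t)}-\beta_\rL Q_\rL-\beta_\rR Q_\rR .
\end{equation}
This is the form taken here by the known relation between dissipation and time reversal \cite{Jarzynski,Maes,KPV}.
The mean of $\Sigma$ is a relative entropy, and $\E\log(1+X(t)^2)=o(t)$ by Appendix~\ref{app:existence}.
Hence
\begin{equation}
0\le\frac{\E\Sigma}{St}\le(\beta_\rR-\beta_\rL)J-\frac{\bar\beta}{2}\,\frac{\E\mathcal H(t)}{St}+o(1).
\label{eq:second}
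\end{equation}
The size and structure of the solid affect only the rate at which the term $o(1)$ vanishes.

\subsection{First and last collisions}\label{sec:face}

In this subsection and in Appendices \ref{app:tail} and \ref{app:law}, we treat the left face in units $m=T_\rL=1$ and drop the subscript on $f$, $T'$, and $\ave{\cdot}$.
Thus $n_\rL=p$ and $f(w)=\epsilon(2\pi)^{-1/2}e^{-\epsilon^2w^2/2}$.
We put
\begin{equation}
\sigma=\frac{\E\Sigma}{pSt},\qquad \gamma=\epsilon\sqrt{8/\pi},\qquad V_\rL=\ave{v}.
\end{equation}
The \emph{rate} of a sum over particles is its expectation divided by $pSt$.
For a functional $Y$ of the path in one channel, we write $\overline Y=(Mt)^{-1}\sum_j\E Y_j$.

Each colliding particle receives two marks in the half-plane $u\equiv w-v>0$.
Its \emph{first mark} is $(v,w)$ just before its first collision.
Its \emph{last mark} is $(-v',-w')$ just after its last collision.
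Let $\mathcal N(\xi)$ be the rate of the sum of a function $\xi$ over last marks, and define two further measures by
\begin{equation}
\Lambda(\xi)=\int\!dw\,f(w)\,\overline{\int_{A_w}\!\xi(v,w)(w-v)\,d\tau},\qquad
\tilde\Lambda(\xi)=\int\!dw\,f(w)\,\overline{\int_{B_w}\!\xi(-v,w)(w+v)\,d\tau}.
\end{equation}

\begin{lemma}
The rate of first marks is $\Lambda$.
For bounded or nonnegative $\xi$,
\begin{equation}
\mathcal N(\xi)\le\sigma+\tilde\Lambda(e^\xi-1).
\label{eq:entropy}
\end{equation}
Consequently,
\begin{equation}
\int\Big(\sqrt{d\mathcal N}-\sqrt{d\tilde\Lambda}\Big)^2\le\sigma .
\label{eq:hellinger}
\end{equation}
\end{lemma}

\emph{Proof.}
A particle does not influence the motion before its first collision.
Apply the Mecke formula to a sum, over first collisions, of any function of $w$ and of the past motion.
Then change variables from the initial position $x(\tau)-w\tau$ to the collision time $\tau$.
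This shows that the first collisions in a channel have the stochastic intensity $(pS/M)f(w)(w-v)\one_{A_w}(\tau)$, which proves the first claim.

It also follows that, for bounded $\xi$, the exponential of the sum of $\xi$ over first marks, minus the integral of $e^\xi-1$ against this intensity, has mean at most one \cite{Bremaud}.
Apply this to the process started from $\hat\rho$, whose first marks are the last marks of the reversed history.
We obtain a functional $Y$ with $\E_{\tilde P}e^Y\le1$ and $\E_PY=pSt\,[\mathcal N(\xi)-\tilde\Lambda(e^\xi-1)]$.
Jensen's inequality gives $\E_PY\le\E_P\Sigma+\log\E_{\tilde P}e^Y$, which is (\ref{eq:entropy}).
Maximizing over $\xi$ shows that $r=d\mathcal N/d\tilde\Lambda$ exists and that $\tilde\Lambda(r\log r-r+1)\le\sigma$.
Finally, $r\log r-r+1\ge(\sqrt r-1)^2$. \hfill$\square$

Only one kinematic fact about recollisions is needed.
Each collision has $w'<c<w$, so a particle that collides $k$ times satisfies
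\begin{equation}
\win>c_1>w_1'>c_2>\dots>c_k>\wout .
\end{equation}
The function $c(v,w)$ takes the value $c=c_1$ at the first mark and $\tilde c=-c_k$ at the last mark.
Using $\win=2c_1-w_1'$ and $\wout=2c_k-w_{k-1}'$, we obtain
\begin{equation}
c+\tilde c\ge0\quad\text{always},\qquad\quad |\win|,|\wout|\le3\max(c,\tilde c)\quad\text{if }k\ge2 .
\label{eq:kinematic}
\end{equation}
If $k=1$, the last mark is the image of the first under $\mathsf R(v,w)=(v-2c,w-2c)$.
This involution reverses $c$ and preserves $u$, the kinetic energy, and Lebesgue measure.
Together with the lemma, these facts give a boundary law at every finite time.

\begin{proposition}\label{prop}
Let $1/2\le T/T_\rL\le2$, $t>0$, and $s\ge\max\{\sigma/\epsilon,e^{-1/\sqrt\epsilon}\}$.
The mean force $F_\rL$ exerted by the left gas and the heat flux $J_\rL$ satisfy
\begin{equation}
\frac{F_\rL}{pS}=1-\gamma V_\rL+\epsilon^2(T'-1)+O(\epsilon^2\Err),\qquad
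\frac{J_\rL}{p}=\gamma(1-T')+O(\epsilon\Err),
\label{eq:law}
\end{equation}
where $\Err=\Err(s)$, and $|V_\rL|+|T'-1|\lesssim\sqrt s+s$.
If $\ave{e^{\vartheta v^2}}\le2$, then (\ref{eq:law}) also holds for any $T_\rR$ with $\Err$ replaced by $\epsilon+\sigma$ and with constants depending on $\vartheta$.
\end{proposition}

The proof is given in Appendices \ref{app:tail} and \ref{app:law}.

\subsection{Balance of momentum and energy}

We return to physical units and prove Theorem~\ref{thm:main}.
Let $s$ be given by (\ref{eq:s}) at time $t$.
Since $\mathcal H$ is bounded below, (\ref{eq:second}) gives $\sigma/\epsilon\lesssim s$ on both faces for large $t$.
Proposition~\ref{prop} therefore applies with a constant multiple of $s$.
It yields $|J|\lesssim\epsilon pv_T(\sqrt s+s)$, and so
\begin{equation}
s\lesssim\Delta(\sqrt s+s)+e^{-1/\sqrt\epsilon}.
\end{equation}
For small $\Delta$ this means $s\lesssim\Delta^2+e^{-1/\sqrt\epsilon}$.
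In particular, $J$, $F$, and the mean velocities of both faces are bounded.

Equation (\ref{eq:second}) now shows that $\E H(t)$ grows at most linearly, that $(T_\rL-T_\rR)J\ge0$ in the limit, and that
\begin{equation}
|J_\rL+J_\rR|\le2\Delta|J|+o(1)\le2\epsilon pv_Ts+o(1).
\end{equation}
The means of $|q|$ and of the modulus of the total momentum grow at most like $\sqrt t$.
Hence the mean velocity of each face differs from $V$ by $o(1)$.
For the same reason, $F\to0$ for a free solid and $V\to0$ for a tethered one.
Combining (\ref{eq:law}) with its mirror image gives (\ref{eq:F}) and (\ref{eq:J}).
Lastly, $\epsilon^2pm/(\gamma_aT_a)=\pi\gamma_a/(8p)$, so (\ref{eq:J}) implies
\begin{equation}
F_{\rm gap}=-(\gamma_\rL+\gamma_\rR)S\,\frac{\pi J}{8p}+O(\epsilon^2pS\,\Err).
\end{equation}
Substitution into (\ref{eq:F}) gives (\ref{eq:VJ}) and completes the proof.

For Theorem~\ref{thm:far}, the last part of Proposition~\ref{prop} gives $|J|/(pv_T)\lesssim\epsilon+\epsilon\sigma$, while (\ref{eq:second}) gives $\sigma\lesssim|J|/(pv_T)+o(1)$.
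Thus $\sigma\lesssim\epsilon$ for large $t$.
The hypothesis $\E H(t)=o(t)$ gives $J_\rL+J_\rR\to0$, and the rest of the argument is unchanged.

\section{Consequences for experiments}

In this section $\epsilon$ and $\Delta$ are small and $\Delta^2\ge e^{-1/\sqrt\epsilon}$.
Put $\delta=\epsilon\log(1/\Delta)+\Delta$, so that $\Err\lesssim\delta\Delta$.

For a monolayer, $T_\rL'=T_\rR'$ identically, and (\ref{eq:J}) determines $J$.
The velocity of a free monolayer and the force on a tethered one are then
\begin{equation}
V=\epsilon\sqrt{\frac{\pi}{8m}}\left(\sqrt{T_\rR}-\sqrt{T_\rL}\right)[1+O(\delta)],\qquad
F=\epsilon^2pS\,\frac{T_\rR-T_\rL}{T}\,[1+O(\delta)].
\label{eq:mono}
\end{equation}
These formulas need no assumption about heat conduction.
They hold for any number of atoms and any interactions that satisfy (\ref{eq:U}).
To leading order, the speed is fixed by the mass of one atom, however heavy the membrane is.

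For a slab of thickness $L$, suppose as in Ref.~\cite{IS} that $J=\kappa(T_\rL'-T_\rR')/L$.
Then (\ref{eq:J}) gives
\begin{equation}
J=\frac{T_\rL-T_\rR}{m/\gamma_\rL+m/\gamma_\rR+L/\kappa}\,[1+O(\delta)].
\end{equation}
If $L/\kappa\lesssim m/\gamma_a$, then $g$ is of order one.
The drift velocity is then $-\pi J/(8p)$ and the stall force is $F_{\rm gap}$, both with relative error $O(\delta)$.
The estimate in Ref.~\cite{IS} for a silicon slab one centimeter thick corresponds to $g\approx0.26$, so this regime includes macroscopic bodies.

We have not optimized $\epsilon_0$ or the other constants, and we claim no numerical error bar for helium on silicon, where $\epsilon^2=1/7$.
The absence of collisions between gas particles also means that the reservoirs must lie within a mean free path of the solid.

\section{Concluding remarks}

We have shown that the temperature-gap force and the relation between drift and heat flux follow from Newtonian dynamics.
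The interior of the solid enters the error bound through one measurable number, the entropy production.

Related work on the adiabatic piston concerns a wall with one degree of freedom.
Its drift was calculated from the Boltzmann equation by Gruber and Piasecki \cite{GP}, and the velocity in (\ref{eq:mono}) is theirs with the atomic mass in place of the piston mass.
Higher orders \cite{Meurs} and a linear response formula \cite{IS2} were obtained in the same Markov description.
Chernov \cite{Chernov} derived the drift of a rigid piston from mechanics for times up to any fixed power of $1/\epsilon$.
He assumed gas speeds bounded away from zero and infinity, which suppresses recollisions and excludes Maxwellian gases.
The Brownian limit theorems for one \cite{Holley,DGL} or several \cite{KL} heavy particles allow recollisions, but they concern finite time intervals, on which the present drift vanishes in the limit.
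We know of no earlier derivation of (\ref{eq:gap}) with recollisions for a many-body solid, and of no error bound uniform in the solid even for the stochastic model.
Our use of entropy production to force local equilibrium follows the idea of Guo, Papanicolaou, and Varadhan for stochastic dynamics \cite{GPV}.
The inequality (\ref{eq:kinematic}) is what allows us to apply it without a Markov property.

Three questions remain.
We have not determined whether the relative error $O(\Delta)$ in (\ref{eq:main}) is attained by some solid; by Theorem~\ref{thm:far}, it is absent if the surface velocities have Gaussian tails and no energy is stored.
Our proof uses the channels, through the monotonicity of $A_w$ and $B_w$, and does not cover particles that move sideways between surface atoms.
Gases with internal collisions would require an analysis of the boundary layer.

\appendix

\section{Existence of the dynamics}\label{app:existence}

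For finitely many gas particles we use the standard fact that a Hamiltonian flow with elastic reflections is defined outside a Liouville null set, is reversible, and preserves Liouville measure \cite{MPPP,CFS}.
Grazing, simultaneous, and accumulating collisions belong to the null set.

Regard the gas in each channel as the restriction of a Poisson gas on the whole line, independent of $\Gamma_0$.
Let $W(D)$ be the number plus the kinetic energy of the particles that initially satisfy $|x|\le D+|w|t$.
Then $W(D)-W(0)$ is a compound Poisson process in $D$.
By Doob's inequality, all moments of $W_*=\sup_{D\ge1}W(D)/D$ are bounded by polynomials in $t$.

Keep any finite subset of the gas.
Let $D$ be the maximum of $1$ and all $|x_{a,j}(\tau)|$ for $\tau\le t$, and let $D_0$ be its value at $t=0$.
Only particles counted in $W(D)$ can collide, so $H\le H(\Gamma_0)+W_*D$ throughout $[0,t]$.
Consequently,
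\begin{equation}
D\le D_0+t\sqrt{2[a_1+H(\Gamma_0)+W_*D]/m}.
\end{equation}
This gives $D\le D_*$, where $D_*$ is independent of the subset and has moments bounded by polynomials in $t$.
Once the subset contains all particles counted in $W(D_*)$, adding others has no effect on $[0,t]$.
This defines the infinite dynamics.
It also shows that all expectations used above are finite and that $\E X(t)^2$ grows at most polynomially.

\section{Fast motion of the surface}\label{app:tail}

We use the notation of Sec.~\ref{sec:face}, with $s$ as in Proposition~\ref{prop}.
For $w>0$ let $G_w=A_w\cap B_w$, on which $|v|\le w$.
The flux outside $G_w$ is
\begin{equation}
Z_w=\overline{\int_{A_w\setminus G_w}(w-v)\,d\tau+\int_{B_w\setminus G_w}(w+v)\,d\tau}
=\overline{\Phi(w)+\tilde\Phi(w)-2wt}+2w\,\overline{|G_w^c|}.
\end{equation}
By (\ref{eq:Phi}), the first term on the right is nonnegative and nonincreasing in $w$.
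Hence
\begin{equation}
\overline{|G_w^c|}\le\frac{Z_w}{2w},\qquad \frac{Z_w}{w}\ \text{is nonincreasing}.
\label{eq:Z}
\end{equation}
Put $w_0=1/\epsilon$, $G=G_{w_0}$, and $Z=Z_{w_0}$.
Define a measure $\mu$ by $\int\xi\,d\mu=\overline{\int_G\xi(v)\,d\tau}$.
It is supported in $[-w_0,w_0]$, and its mass lies between $1-\epsilon Z/2$ and $1$.
It is absolutely continuous by Liouville's theorem.
From $\overline{\Phi(w_0)}\ge w_0-V_\rL$ and $\overline{\tilde\Phi(w_0)}\ge w_0+V_\rL$ we obtain
\begin{equation}
\Big|V_\rL-\int v\,d\mu\Big|\le Z .
\label{eq:mean}
\end{equation}

\begin{lemma}\label{lem:tail}
Let $K^2$ be a sufficiently large absolute multiple of $\log(e+1/s)$, so that $1\le K\lesssim\epsilon^{-1/4}$.
Then
\begin{equation}
Z\lesssim\epsilon s,\qquad \int_{|v|>K}v^2\,d\mu\lesssim s .
\label{eq:tail}
\end{equation}
\end{lemma}

\emph{Proof.}
Let $0\le k\le\epsilon^{-1/3}$, $\epsilon^{1/3}\le d\le1$, and $0<\theta\le1/100$.
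Define
\begin{equation}
\chi(c)={\rm sgn}(c)\min\{(|c|-k)_+,10w_0\},\qquad \hat\chi=\chi+\theta\epsilon\chi^2,\qquad
\Theta(k)=\int|v|(|v|-k)_+\,d\mu .
\end{equation}
Let $\pi_k=\ave{\one_{|v|>k-d}}$.
Since $\chi$ is odd and nondecreasing, (\ref{eq:kinematic}) gives $\Lambda(\chi(c))+\mathcal N(\chi(c))\ge0$.
Apply (\ref{eq:entropy}) to $\xi=\theta\epsilon\chi(c)$, using $e^\xi-1\le\xi+\xi^2$.
This yields
\begin{equation}
0\le(\Lambda+\tilde\Lambda)(\hat\chi(c))+s/\theta .
\label{eq:test}
\end{equation}
Note that $|\hat\chi-\chi|\le|\chi|/10$.
Velocities $w\le0$ contribute nonpositively, because $c<w$.
For $w>0$ we split the time integrals.

\emph{Times outside $G_w$.}
Write $z=v$ on $A_w\setminus G_w$ and $z=-v$ on $B_w\setminus G_w$.
The integrand is $\hat\chi(c)u$, where $c=c(z,w)$ and $u=w-z=(1+\epsilon^2)(w-c)$.
The mean integral of $u$ is $Z_w$, and the mean duration is at most $Z_w/2w$.

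If $w<4k$, the integrand is at most $2w^2$.
It is positive only if $c>k$, which forces $z=c-\epsilon^2(w-c)>k-d$.
These velocities contribute at most $O(\epsilon k^3\pi_k)=O(\pi_k)$.

If $4k\le w\le10w_0$, we claim that
\begin{equation}
\hat\chi(c)\,u\le w\,(0.42\,w-0.22\,u).
\label{eq:pointwise}
\end{equation}
Put $y=c/w$, so that $u\le1.01\,w(1-y)$.
For $0\le y\le1$, use $\hat\chi\le1.1\,wy$ and $(1.1y+0.22)(1-y)\le0.396$.
For $-1/2\le y<0$, use $\hat\chi\le0$ and $0.22\,u\le0.34\,w$.
For $y<-1/2$, use $\hat\chi\le-0.9\,w/4$.
This proves (\ref{eq:pointwise}), whose mean time integral is at most $-0.01\,wZ_w$.
By (\ref{eq:Z}), the range $w_0/2\le w\le w_0$ alone contributes at most $-2\times10^{-4}Z/\epsilon$.

If $w>10w_0$, the mean time integral is at most $11w_0Z_w\le11wZ$.
These velocities contribute at most $11e^{-50}Z/\epsilon$.
The total from times outside $G_w$ is therefore at most $-10^{-4}Z/\epsilon+O(\pi_k)$.

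\emph{Times in $G_w$.}
The integrand
\begin{equation}
I=\hat\chi(c(v,w))(w-v)+\hat\chi(c(-v,w))(w+v)
\end{equation}
is even in $v$, so take $0\le v\le w$.
Put $\chi_\pm=\chi((1-\eta)v\pm\eta w)$.
Then $|\chi_-|\le\chi_+$, and
\begin{equation}
I\le(\chi_+-\chi_-)(w+v)-2v\chi_++2\theta\epsilon w\chi_+^2 .
\end{equation}
We have $\chi_+-\chi_-\le2\epsilon^2w$ and $\chi(v)\le\chi_+\le\chi(v)+\epsilon^2w$.
Both $\chi_\pm$ vanish unless $v>k-\epsilon^2w$.
Hence, for either sign of $v$,
\begin{equation}
I\le-2v\chi(v)+4\theta\epsilon w\chi(v)^2+4(\epsilon^2w^2+\epsilon^5w^3)\one_{|v|>k-\epsilon^2w}.
\end{equation}
In the first term we keep only $w\ge w_0$, for which $G\subset G_w$.
It contributes at most $-0.3\,\Theta(k)$.
In the second term, times in $G$ give $O(\theta\,\Theta(k))$, and the other times give $O(\theta Z/\epsilon)$ by (\ref{eq:Z}).
In the third term, $w\le d/\epsilon^2$ gives $O(\pi_k)$, and larger $w$ gives $O(e^{-d^2/4\epsilon^2})=O(s)$.

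\emph{Iteration.}
Insert these bounds into (\ref{eq:test}), fix $\theta$ small, and use $\pi_k\le\mu(|v|>k-d)+\epsilon Z/2$.
For $Y(k)=\Theta(k)+Z/\epsilon$ we find
\begin{equation}
Y(k)\le C\,[s+\mu(|v|>k-d)],
\end{equation}
with an absolute constant $C\ge1$.
In particular, $Y(0)\le C(1+s)$.
For $k\ge4C$ choose $d=4C/k$.
Then $\Theta(k-2d)\ge d(k-d)\,\mu(|v|>k-d)\ge2C\mu(|v|>k-d)$, and so
\begin{equation}
Y(k)\le Cs+\tfrac12Y(k-2d).
\end{equation}
Each step lowers $k^2$ by at most $16C$, and $Y$ is nonincreasing.
Therefore $Y(k)\lesssim s+(1+s)\,2^{-k^2/16C}$.
For $k=K/2$ this is $O(s)$.
Finally, $\int_{|v|>K}v^2d\mu\le2\Theta(K/2)$. \hfill$\square$

\section{Derivation of (\ref{eq:law})}\label{app:law}

\subsection{Comparison with the Poisson rate}

Let $\Lambda_0(dv\,dw)=\mu(dv)f(w)(w-v)_+dw$, which is the collision rate assumed in Ref.~\cite{IS}.
Define $\tilde\Lambda_0$ in the same way from the reflection of $\mu$.
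Write $\Lambda=\Lambda_0+\Lambda_+-\Lambda_-$, where $\Lambda_+$ comes from times in $A_w\setminus G$ and $\Lambda_-$ from times in $G\setminus A_w$.

For $w\le w_0$, monotonicity gives $\overline{\int_{A_w\setminus G}(w-v)\,d\tau}\le Z$.
For $w>w_0$ we have $G\subset A_w$ and $\Phi(w)\le\Phi(w_0)+(w-w_0)t$, so the same quantity is at most $Z+(w-w_0)\overline{|G^c|}$.
With the weight $\omega(w)=e^{\epsilon^2w^2/4}$, it follows that
\begin{equation}
\Lambda_+(\omega)\lesssim Z\lesssim\epsilon s .
\label{eq:plus}
\end{equation}

The measure $\Lambda_-$ is supported in $|v|,|w|\le w_0$.
For $0\le w\le w_0$, the inequality $\overline{\Phi(w)}\ge w-V_\rL$ and (\ref{eq:mean}) give $\overline{\int_{G\cap A_w}(w-v)\,d\tau}\ge\int(w-v)\,d\mu-2Z$.
Subtracting this from $\int(w-v)_+d\mu$, we get
\begin{equation}
\overline{\int_{G\setminus A_w}(w-v)_+d\tau}\le\int(|v|-|w|)_+d\mu+2Z .
\label{eq:shadow}
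\end{equation}
For $w<0$ this bound is immediate.
We use it for $|w|>K$, and we use $\Lambda_-\le\Lambda_0$ for $|w|\le K<|v|$.
Since $f\le\epsilon$, (\ref{eq:tail}) gives
\begin{equation}
\Lambda_-\big(\max(|v|,|w|)>K\big)\lesssim\epsilon s .
\label{eq:minus}
\end{equation}
The same bounds hold for the corresponding parts of $\tilde\Lambda$.

\subsection{Repeated collisions}

Let $\mathcal I=\{(v,w):2K<c<w\le3c\}$.
Call a particle \emph{exceptional} if one of its marks lies in $\mathcal I$.
On $\mathcal I$ we have $v=c-\epsilon^2(w-c)>K$ and $w\le4v$.
Hence (\ref{eq:tail}) and (\ref{eq:plus}) give $(\Lambda+\tilde\Lambda)(\omega\one_{\mathcal I})\lesssim\epsilon s$.
Equation (\ref{eq:entropy}) with $\xi=(1+\epsilon^2w^2/4)\one_{\mathcal I}$ then gives $\mathcal N(\xi)\lesssim\epsilon s$.

If a particle collides repeatedly and $\max(c,\tilde c)>2K$, then (\ref{eq:kinematic}) shows that the mark with the larger $c$ lies in $\mathcal I$.
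The velocity $w$ of that mark satisfies $|\win|,|\wout|\le3w$.
The same inequality holds for a particle that collides once and has a mark in $\mathcal I$.
Therefore
\begin{equation}
\text{rate of}\sum_{\rm exceptional}\big(1+\epsilon^2\win^2+\epsilon^2\wout^2\big)\lesssim\epsilon s .
\label{eq:exceptional}
\end{equation}
This also controls the velocity $w'$ after the first collision, because $\wout\le w'<\win$.

Nonexceptional particles have two properties.

(a) If such a particle collides repeatedly, then $|c|,|\tilde c|\le2K$, and all its speeds are at most $6K$.

(b) Its first mark satisfies $|w'|\le4K+3|w|$.
This is clear if $|c|\le2K$.
Otherwise the particle collides once, and it suffices to show $|c|<w$.
For $c>0$ this always holds.
For $c<-2K$ it holds because the last mark, whose values of $c$ and $w$ are $-c$ and $w-2c$, is not in $\mathcal I$.

Let $\phi$ vanish on $[-6K,6K]$ and satisfy $|\phi(w)|\le1+\epsilon^2w^2$.
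By (a) and (\ref{eq:exceptional}), replacing $\phi(\wout)$ by $\phi(w')$ changes its rate by $O(\epsilon s)$.
By (b), (\ref{eq:plus}), and (\ref{eq:exceptional}), we have $\Lambda_+(|\phi(w)|+|\phi(w')|)\lesssim\epsilon s$.
Equation (\ref{eq:minus}) gives the same bound for $\Lambda_-$, since $\phi(w)=\phi(w')=0$ when $|v|,|w|\le K$.
We conclude that
\begin{equation}
\text{rate of}\sum[\phi(\win)-\phi(\wout)]=\Lambda_0\big(\phi(w)-\phi(w')\big)+O(\epsilon s).
\label{eq:fast}
\end{equation}

\subsection{The velocity distribution of the surface}

Let $\mu_0$ be the standard Gaussian measure, and write $\mu=h^2\mu_0$ with $h\ge0$.
The region $u\ge w_0$ is invariant under $\mathsf R$.
By (a), any particle that has a mark there and collides repeatedly is exceptional.
Thus (\ref{eq:plus}), (\ref{eq:minus}), and (\ref{eq:exceptional}) show that $\mathcal N-\mathsf R\Lambda_0$ and $\tilde\Lambda-\tilde\Lambda_0$ have total variation $O(\epsilon s)$ in this region.
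The squared Hellinger distance is at most the total variation.
Equation (\ref{eq:hellinger}), the triangle inequality, and the invariance of $\mu_0(dv)f(w)u\,dw$ under $\mathsf R$ therefore give
\begin{equation}
\int\mu_0(dv)\int_{w_0}^\infty[h(v+2\eta u)-h(v)]^2f(v+u)\,u\,du\lesssim\epsilon s .
\end{equation}
For $|v|\le w_0$ and $w_0\le u\le4w_0$, the factor $f(v+u)u$ is bounded below by a positive constant.
With $y=2\eta u/\epsilon$ we obtain
\begin{equation}
\int_{-w_0}^{w_0}\mu_0(dv)\int_2^7[h(v+\epsilon y)-h(v)]^2dy\lesssim\epsilon^2s .
\label{eq:dirichlet}
\end{equation}

Fix a smooth probability density $\zeta$ supported in $(2,7)$, and set $h_*(v)=\int\zeta(y)h(v+\epsilon y)\,dy$.
Then $h_*'(v)=-\epsilon^{-1}\int\zeta'(y)[h(v+\epsilon y)-h(v)]\,dy$.
By (\ref{eq:dirichlet}), both $h_*-h$ and $h_*'$ have norm $O(\sqrt s)$ in $L^2([-w_0,w_0],\mu_0)$.
The standard Gaussian restricted to an interval satisfies the Poincar\'e inequality with constant one \cite{BL}.
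So $h$ lies within $O(\sqrt s)$ of a nonnegative constant in this norm.
The missing masses of $\mu$ and $\mu_0$ on $[-w_0,w_0]$ are $O(s)$, so the constant is $1+O(\sqrt s)$.
Hence
\begin{equation}
\int(h-1)^2d\mu_0\lesssim s .
\label{eq:gauss}
\end{equation}

Suppose that $\int\psi\,d\mu_0=0$ and $|\psi|\lesssim\epsilon^2(1+|v|^3)$.
On $|v|\le K$, write $h^2-1=2(h-1)+(h-1)^2$ and use (\ref{eq:gauss}).
On $|v|>K$, use (\ref{eq:tail}), the support of $\mu$, and $e^{-K^2/4}\le s$.
This gives
\begin{equation}
\Big|\int\psi\,d\mu\Big|\lesssim\epsilon^2\sqrt s+\epsilon^2K^3s+\epsilon s\lesssim\epsilon\Err .
\label{eq:remainder}
\end{equation}
Equations (\ref{eq:Z}), (\ref{eq:mean}), and (\ref{eq:tail}) also give
\begin{equation}
\int v\,d\mu=V_\rL+O(\epsilon s),\qquad\int(v^2-1)\,d\mu=T'-1+O(s).
\label{eq:moments}
\end{equation}
Applying the same splitting to $v$ and $v^2-1$ shows that $|V_\rL|+|T'-1|\lesssim\sqrt s+K^2s\lesssim\sqrt s+s$.

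\subsection{Transfer of momentum and energy}

For a function $\phi$ of the gas velocity, define
\begin{align}
\mathcal J[\phi]&=\text{rate of}\sum[\phi(\win)-\phi(\wout)]-\int f(w)(w-V_\rL)\phi(w)\,dw,\\
\psi_\phi(v)&=\int f(w)\big\{(w-v)_+[\phi(w)-\phi(w')]-(w-v)\phi(w)\big\}dw\notag\\
&=\int_{-\infty}^v\phi(y)(v-y)\left[f(y)-\alpha^{-2}f\Big(v+\frac{v-y}{\alpha}\Big)\right]dy ,
\label{eq:psi}
\end{align}
where $\alpha=1-2\eta$ and we used $w'=v-\alpha u$.
The collision map preserves $\mu_0(dv)f(w)dw$ and reverses $u$, so $\int\psi_\phi\,d\mu_0=0$.
We claim that, for $\phi_1=\epsilon w$ and $\phi_2=\epsilon^2w^2/2$,
\begin{equation}
\mathcal J[\phi]=\int\psi_\phi\,d\mu+O(\epsilon\Err).
\label{eq:transfer}
\end{equation}
For the part of $\phi$ supported on $|w|>6K$, this follows from (\ref{eq:fast}), (\ref{eq:mean}), and the bound $\epsilon Z/2$ on the missing mass of $\mu$.

Let $\phi_<$ be the remaining part, so that $|\phi_<|\lesssim\epsilon K$.
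Slow particles do recollide, but we need not follow them.
The identity (\ref{eq:flux}) gives exactly
\begin{equation}
\mathcal J[\phi_<]=(\tilde\Lambda-\mathcal N)\big(\phi_<(-w)\big).
\end{equation}
By (\ref{eq:tail}) and (\ref{eq:plus}), $\tilde\Lambda(|w|\le6K)\lesssim\epsilon K^2+\epsilon s$.
Equation (\ref{eq:hellinger}) and the Cauchy--Schwarz inequality then give
\begin{equation}
|\mathcal J[\phi_<]|\lesssim\epsilon K\Big[\sqrt{\sigma\tilde\Lambda(|w|\le6K)}+\sigma\Big]\lesssim\epsilon^2K^2\sqrt s+\epsilon^2Ks\lesssim\epsilon\Err .
\end{equation}
For $|y|\le6K$, the square bracket in (\ref{eq:psi}) is $O(\epsilon^3K^2)$ if $|v|\le K$, and it is always $O(\epsilon)$.
Hence $\psi_{\phi_<}$ is $O(\epsilon^4K^5)$ for $|v|\le K$ and $O(\epsilon^2K^2|v|)$ otherwise.
It therefore satisfies the hypothesis of (\ref{eq:remainder}), which proves (\ref{eq:transfer}).

It remains to expand $\psi_\phi$.
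This is the calculation of Ref.~\cite{IS}, with the dependence of the remainders on $v$ retained.
A collision transfers momentum $2\eta u$ and energy $2\eta u(v+\eta u)$.
Put $I_k(v)=\int f(w)(w-v)_+^k\,dw$.
Then
\begin{equation}
1+\epsilon\psi_{\phi_1}=2\eta I_2,\qquad \psi_{\phi_2}-v/2=2\eta vI_2+2\eta^2I_3 .
\end{equation}
We have $I_2(0)=1/(2\epsilon^2)$, $I_2'(0)=-\gamma/(2\epsilon^2)$, $I_2''(0)=1$, and $I_3(0)=\gamma/(2\epsilon^4)$.
Also $0\le I_2''\le2$, $|I_2'''|\le\epsilon$, and $I_3'=-3I_2$.
Taylor's theorem gives, for all $v$,
\begin{align}
\psi_{\phi_1}&=-\gamma v/\epsilon+\epsilon(v^2-1)+O\big(\epsilon^2(1+|v|^3)\big),\notag\\
\psi_{\phi_2}&=\tfrac32v+\gamma(1-v^2)+O\big(\epsilon^2(1+|v|^3)\big).
\label{eq:expansion}
\end{align}
Both remainders have zero mean under $\mu_0$, so (\ref{eq:remainder}) applies to them.
By the definitions of the force and the heat,
\begin{equation}
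\frac{F_\rL}{pS}=1+\epsilon\mathcal J[\phi_1],\qquad\frac{J_\rL}{p}=\mathcal J[\phi_2]-\tfrac32V_\rL .
\label{eq:FJ}
\end{equation}
Equations (\ref{eq:moments}), (\ref{eq:transfer}), and (\ref{eq:expansion}) now give (\ref{eq:law}).

\subsection{Surfaces with Gaussian tails}

Suppose that $\ave{e^{\vartheta v^2}}\le2$, and let constants depend on $\vartheta$.
Take $K=1$, and let $\mu$ now be the full distribution of $v$ under $\ave{\cdot}$.
Then $\Lambda\le\Lambda_0$ and $\tilde\Lambda\le\tilde\Lambda_0$.
Since $0<w\le4v$ on $\mathcal I$, we have $(\Lambda+\tilde\Lambda)(e^{\vartheta w^2/32}\one_{\mathcal I})\lesssim\epsilon$.
By (\ref{eq:entropy}) and the argument for (\ref{eq:exceptional}), the sum of $1+\win^2+\wout^2$ over exceptional particles has rate $O(\epsilon+\sigma)$.
By (a), the other recolliding particles have bounded marks and speeds, so their rate is $O(\epsilon)$.

The inequality $\Phi(w)\ge\int_0^t(w-v)\,d\tau$ shows, as in (\ref{eq:shadow}), that the $w$-marginal of $\Lambda_0-\Lambda$ has density at most $f(w)\ave{(|v|-|w|)_+}$.
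Using this for $|v|\le|w|$, and $\Lambda_0$ itself for $|w|<|v|$, we get $(\Lambda_0-\Lambda)(1+v^2+w^2)\lesssim\epsilon$.
Since $|\phi_i(w)|\le\epsilon(1+w^2)$, it follows that
\begin{equation}
\mathcal J[\phi_i]=\ave{\psi_{\phi_i}}+O(\epsilon^2+\epsilon\sigma).
\end{equation}
The tail bound also gives $\ave{|v|^3}\lesssim1$ and $T'=\ave{v^2}+O(\epsilon)$.
Equations (\ref{eq:expansion}) and (\ref{eq:FJ}) complete the proof of Proposition~\ref{prop}.

\begin{thebibliography}{99}
\bibitem{Fruleux} A. Fruleux, R. Kawai, and K. Sekimoto, Phys. Rev. Lett. \textbf{108}, 160601 (2012).
\bibitem{IS} M. Itami and S. Sasa, Phys. Rev. E \textbf{89}, 052106 (2014); arXiv:1309.5196.
\bibitem{Logan} R. M. Logan and R. E. Stickney, J. Chem. Phys. \textbf{44}, 195 (1966).
\bibitem{Last} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4.
\bibitem{Jarzynski} C. Jarzynski, J. Stat. Phys. \textbf{98}, 77 (2000).
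\bibitem{Maes} C. Maes and K. Neto\v{c}n\'y, J. Stat. Phys. \textbf{110}, 269 (2003).
\bibitem{KPV} R. Kawai, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev. Lett. \textbf{98}, 080602 (2007).
\bibitem{Bremaud} P. Br\'emaud, \emph{Point Processes and Queues} (Springer, 1981), Chap.~VIII.
\bibitem{GP} Ch. Gruber and J. Piasecki, Physica A \textbf{268}, 412 (1999).
\bibitem{Meurs} P. Meurs, C. Van den Broeck, and A. Garcia, Phys. Rev. E \textbf{70}, 051109 (2004).
\bibitem{IS2} M. Itami and S. Sasa, J. Stat. Phys. \textbf{158}, 37 (2015); arXiv:1405.1874.
\bibitem{Chernov} N. Chernov, \emph{On a slow drift of a massive piston in an ideal gas that remains at mechanical equilibrium}, arXiv:cond-mat/0303395.
\bibitem{Holley} R. Holley, Z. Wahrsch. verw. Geb. \textbf{17}, 181 (1971).
\bibitem{DGL} D. D\"urr, S. Goldstein, and J. L. Lebowitz, Commun. Math. Phys. \textbf{78}, 507 (1981).
\bibitem{KL} S. Kusuoka and S. Liang, Rev. Math. Phys. \textbf{22}, 733 (2010).
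\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\bibitem{MPPP} C. Marchioro, A. Pellegrinotti, E. Presutti, and M. Pulvirenti, J. Math. Phys. \textbf{17}, 647 (1976).
\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, \emph{Ergodic Theory} (Springer, 1982), Chap.~6.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\end{thebibliography}
\end{document}
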